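\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Cramer's rule and translation of symmetry breaking]
{Cramer's rule, translation of symmetry breaking, and the coherent
cohomology of discrete series}
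\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris, Kobayashi and Speh showed that a symmetry breaking operator for
$(\gl_{n+1},\gl_n)$ survives translation by the standard representation or
its dual whenever an explicit product is non-zero. We derive this theorem
from Cramer's rule for the Capelli determinant, without their semisimplicity
hypothesis.

We also give short proofs of their three main results on discrete series of
$U(p,q)\supset U(p-1,q)$. The third, which they proved for chains of length
one and conjectured in general, is obtained for chains of every length.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=U(p,q)$ and $G'=U(p-1,q)$, with $n=p+q-1\ge1$, and let $\pi$ and $\pi'$
be discrete series representations of the two groups. The space
$\Hom_{G'}(\pi|_{G'},\pi')$ of \emph{symmetry breaking operators} has
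dimension at most one \cite{SZ}, and H.~He \cite{He} determined when it is
non-zero. With a view to Shimura varieties, M.~Harris, T.~Kobayashi and
B.~Speh \cite{HKS} ask whether such an operator can be seen in coherent
cohomology. They single out the \emph{coherent pairs} $(\pi,\pi')$ and, among
them, the \emph{elementary pairs}, and they pass from the former to the
latter by translation functors.

Their main theorem on translation \cite[Theorems 5.3 and 5.6]{HKS} is
algebraic. Let $\lambda$ and $\lambda'$ be the infinitesimal characters of
$\pi$ and $\pi'$, let $T\colon\pi\to\pi'$ be a non-zero symmetry breaking
operator, and let $F$ be $\C^{n+1}$ or its dual, according to a sign $\pm$.
Then the operator $\pi\otimes F\to\pi'$ defined by $T$ is non-zero on the
component with infinitesimal character $\lambda\pm e_i$, provided that
\begin{equation}\label{eq:product}
 \prod_{j=1}^n\bigl(\lambda_i-\lambda'_j\pm\tfrac12\bigr)\ne0 .
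\end{equation}
The proof in \cite{HKS} sets up a recursion for all powers of the Casimir
element, invokes the structure of $U(\gl_{n+1})^{\gl_n}$, bounds the degrees
of the resulting polynomials, and locates their zeros by finite-dimensional
branching laws.

Our proof (Theorem~\ref{thm:main}) needs none of these steps. On
$\pi\otimes\C^{n+1}$ the Casimir element is, up to normalization, the matrix
of generators of $\gl_{n+1}$. Cramer's rule gives an eigenvector of this
matrix whose coordinates are cofactors. The corner cofactor is the Capelli
determinant of $\gl_n$, which acts on $\pi'$ by the product
\eqref{eq:product}. The argument applies to all modules with infinitesimal
character, it gives the constant left undetermined in \cite{HKS}, and it does
not require the center to act semisimply on $\pi\otimes F$.

We also prove the three statements that the introduction of \cite{HKS} lists
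as its main results. The first (Theorem~\ref{thm:elem}, which contains
\cite[Theorem 4.11]{HKS}) characterizes elementary pairs. The second
(Theorem~\ref{thm:chain}, which contains \cite[Theorem 5.21]{HKS}) joins
every coherent pair to an elementary one by a chain of translations. The
third \cite[Theorem 6.13]{HKS} says that a chain of length one induces
isomorphisms in coherent cohomology. We observe that a chain of length $r$
factors through $S^r(\C^{n+1})$, and finish with Pieri's rule and a dimension
count (Theorem~\ref{thm:coh}). This replaces the convexity lemmas and the PRV
theorem used in \cite{HKS}. Since it works for every $r$, it proves
\cite[Conjecture 6.3]{HKS}, with no assumption on the distance to the walls.
We do not revisit the global applications.

The tools are not new. The exterior calculus for the Capelli determinant
comes from Noumi--Umeda--Wakayama \cite{NUW} and Umeda \cite{U08}, and its
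cofactors are a standard route to the Cayley--Hamilton identity for $\gl_n$;
see \cite{U98,Mo}. For finite-dimensional representations, product formulas
of the type \eqref{eq:product} go back to the work on characteristic
identities of Green \cite{Gr} and Gould \cite{Go}. The chain that we use is
the one in \cite{HKS}, and symmetric powers are suggested as coefficients in
\cite[Remark 6.12]{HKS}. For elementary pairs we use, as \cite{HKS} does, the
positivity argument of Li and Harris--Li \cite{Li,HL}. What we add is the use
of the cofactors to translate symmetry breaking operators, and the argument
of Section~\ref{sec:coh}.

Applications of the translation theorem to multiplicities are given by
Kobayashi and Speh \cite{KS}. Kobayashi \cite{Ko} proves an orthogonal
analogue and announces refinements for the general linear case.

\medskip
\emph{Outline.} Part~\ref{part:1} fixes notation and treats elementary pairs.
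Part~\ref{part:2} contains the translation theorem, its two applications, and
examples. The statement and proof of Theorem~\ref{thm:main}, in
Sections~\ref{sub:statement}--\ref{sub:proof}, can be read independently of
the rest. No result of \cite{HKS} is used in any proof.

\part{Discrete Series and Their Restrictions}\label{part:1}

\section{Parameters and Standard Facts}\label{sec:conv}

This section sets up the notation for discrete series and states the results
about them that we quote.

\subsection{Groups and Parameters}
Let $f_1,\dots,f_{p+q}$ be the standard basis of $\C^p\oplus\C^q$, and let
$G'$ be the stabilizer of $f_p$ in $G$. Put $K=U(p)\times U(q)$ and
$K'=K\cap G'$. Gothic letters denote complexified Lie algebras. The positive
roots are the $e_i-e_j$ with $i<j$, and $\rho$ is half their sum. Let $\fp^+$
be the span of the matrix units $E_{i,p+j}$ ($1\le i\le p$, $1\le j\le q$),
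and put $\fP=\fk+\fp^+$. A prime marks the corresponding object for $G'$,
whose coordinates are indexed by the $i\neq p$.

The discrete series $\pi_\lambda$ of $G$ are indexed by the Harish-Chandra
parameters
\[
 \lambda=(x;y)=(x_1>\dots>x_p;\ y_1>\dots>y_q)
\]
with distinct entries in $\Z+\frac n2$. For $G'$ we write $\lambda'=(x';y')$,
with entries in $\Z+\frac{n-1}2$. Set
\[
 \Phi(\lambda)=\{e_i-e_{p+j}:x_i>y_j\},\qquad
 \Lambda=\lambda-\rho,\qquad
 \mu=\Lambda+\sum_{\alpha\in\Phi(\lambda)}\alpha ,
\]
and $d(\lambda)=\#\Phi(\lambda)$. Let $W_\lambda$ and $V_\lambda$ be the
irreducible $K$-modules with highest weights $\Lambda$ and $\mu$. They are the
\emph{coherent parameter} and the \emph{minimal $K$-type} of $\pi_\lambda$.

Representations of $G$ and $G'$ are smooth Fr\'echet of moderate growth, and
maps between them are continuous. The cohomology $H^*(\fP,K;M)$ is that of
the complex $\Hom_K(\wedge^*\fp^+,M)$. A $K$-module is made into a
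$(\fP,K)$-module by letting $\fp^+$ act by zero. We write
$P_\tau$ for the primary component with generalized infinitesimal character
$\tau$, and $F^+=\C^{n+1}$, $F^-=(\C^{n+1})^\vee$.

\subsection{Quoted Results}
\begin{enumerate}
\item[(F1)] \cite[Theorem 9.20]{Kn} The $K$-type $V_\lambda$ occurs once in
$\pi_\lambda$. The highest weight $\nu$ of any other $K$-type satisfies
$\langle\nu,\lambda\rangle>\langle\mu,\lambda\rangle$.
\item[(F2)] (Schmid; see \cite[Theorem 3.2.1]{BHR}) For an irreducible
$K$-module $W$, the space $H^k(\fP,K;\pi_\lambda\otimes W^\vee)$ is
one-dimensional if $W\simeq W_\lambda$ and $k=d(\lambda)$, and is zero
otherwise.
\item[(F3)] \cite{Z}, \cite[Chapter VII]{KV} If $\lambda$ and
$\lambda\pm e_i$ lie in the same open Weyl chamber, then
$P_{\lambda\pm e_i}(\pi_\lambda\otimes F^\pm)\simeq\pi_{\lambda\pm e_i}$.
\item[(F4)] \cite{SZ} $\dim\Hom_{G'}(\pi_\lambda|_{G'},\pi'_{\lambda'})\le1$.
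\item[(F5)] (Flensted-Jensen \cite[\S7]{FJ}; see \cite[Theorem 7.6 and the
paragraph after it]{Sun}) For each Hermitian matrix $Y\in\operatorname{Lie}G$,
the compression of $\pi_\lambda(\exp Y)$ to $V_\lambda$ is positive definite.
\item[(F6)] \cite{CHH} For $K$-finite $v$ there is a continuous seminorm $N$
with $|\langle\pi_\lambda(g)u,v\rangle|\le N(u)\,\Xi_G(g)$ for all smooth
$u$, where $\Xi_G$ is Harish-Chandra's spherical function.
\end{enumerate}

\section{Elementary Pairs}\label{sec:elem}

We recall the two classes of pairs introduced in \cite{HKS}, and show that
the symmetry breaking operator of an elementary pair is an isomorphism on
cohomology.

\subsection{Definitions and Statement}
List the entries of $\lambda$ and $\lambda'$ together in decreasing order,
and replace those of $x,y,x',y'$ by $+,-,\oplus,\ominus$ respectively. The
resulting word is the \emph{signature} of $(\lambda,\lambda')$.

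\begin{definition}[Coherent and Elementary Pairs]
The signature is {\bf coherent} if it consists of blocks $+\oplus$ and
$\ominus-$, followed by a final $+$. The pair $(\pi_\lambda,\pi'_{\lambda'})$
is {\bf coherent} if its signature is coherent and it has a non-zero symmetry
breaking operator. A coherent pair is {\bf elementary} if $V'_{\lambda'}$
occurs in $V_\lambda|_{K'}$.
\end{definition}

These are \cite[Definitions 4.5, 4.7 and 4.8]{HKS}, with the first taken in
its form (iii). In coordinates, the signature is coherent exactly when
\begin{equation}\label{eq:C}
\begin{gathered}
 x'_i<x_i\quad(i<p),\qquad y_j<y'_j\quad(j\le q),\quad\text{and the intervals}\\
 [x'_i,x_i],\ [y_j,y'_j]\ \text{ are pairwise disjoint and lie above }x_p .
\end{gathered}
\end{equation}
In that case $\Phi(\lambda)=\Phi(\lambda')$. We write
$d=d(\lambda)=d(\lambda')$ and
\[
 \ell_j=y'_j-y_j-\tfrac12\in\Z_{\ge0}\qquad(1\le j\le q).
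\]

\begin{theorem}[Characterization of Elementary Pairs]\label{thm:elem}
Let $\pi=\pi_\lambda$ and $\pi'=\pi'_{\lambda'}$ have coherent signature. The
following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $V'_{\lambda'}$ occurs in $V_\lambda|_{K'}$;
\item[\rm(ii)] $W'_{\lambda'}$ occurs in $W_\lambda|_{K'}$;
\item[\rm(iii)] $\ell_1=\dots=\ell_q=0$.
\end{enumerate}
If they hold, there is a non-zero $T\in\Hom_{G'}(\pi|_{G'},\pi')$. For any
such $T$ and any non-zero $K'$-map
$\pr_W\colon W_\lambda^\vee\to W_{\lambda'}^{\prime\vee}$, the map
$T\otimes\pr_W$ induces an isomorphism
\[
 H^*(\fP,K;\pi\otimes W_\lambda^\vee)\xrightarrow{\ \sim\ }
 H^*(\fP',K';\pi'\otimes W_{\lambda'}^{\prime\vee}).
\]
Both sides are one-dimensional and concentrated in degree $d$.
\end{theorem}

\subsection{Two Lemmas on the Minimal $K$-type}
The first lemma is Li's argument \cite[\S4]{Li}, \cite{HL}. The weight
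comparison in the second is standard and appears also in \cite{HKS}.

\begin{lemma}\label{lem:Li}
If $V'_{\lambda'}\subset V_\lambda$ as $K'$-modules, then
$\Hom_{G'}(\pi|_{G'},\pi')\ne0$, and every non-zero element of this space is
injective on $V'_{\lambda'}$.
\end{lemma}

\begin{proof}
Regard $V'=V'_{\lambda'}$ as a subspace of both $\pi$ and $\pi'$, with the
same inner product, and let $Q$ and $Q'$ be the orthogonal projections onto
it. Put $Ju(g)=Q\pi(g)u$ and $J'u'(g)=Q'\pi'(g)u'$ for $g\in G'$.

On the positive chamber $t_1\ge t_2\ge\dots\ge0$ of $G'$, the half-sums of
the restricted roots of $G$ and $G'$ differ by $\sum t_i$. Harish-Chandra's
estimate for $\Xi_G$ therefore gives $\Xi_G|_{G'}\in L^2(G')$. By (F6), $J$
is a continuous $G'$-map from $\pi$ to $L^2(G';V')$. As $\pi'$ is square
integrable, $J'$ is a bounded $G'$-map from its Hilbert completion to the
same space. So $T=J'^*J$ is a continuous $G'$-map from $\pi$ to the Hilbert
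completion of $\pi'$, and hence to its smooth vectors.

With $\Psi(g)=Q\pi(g)|_{V'}$ and $\Psi'(g)=Q'\pi'(g)|_{V'}$, we have
\[
 \tr(T|_{V'})=\int_{G'}\tr\bigl(\Psi'(g)^*\Psi(g)\bigr)\,dg .
\]
For $g=k\exp Y$ with $k\in K'$ and $Y$ Hermitian, the integrand equals
$\tr(\Psi'(\exp Y)\Psi(\exp Y))$, which is positive by (F5). Thus $T$ is
non-zero on the irreducible $K'$-module $V'$, and (F4) completes the proof.
\end{proof}

\begin{lemma}\label{lem:cocycle}
The complex $\Hom_K(\wedge^*\fp^+\otimes W_\lambda,\pi_\lambda)$ is spanned
by a single cochain $c$, of degree $d(\lambda)$ and with image $V_\lambda$.
If $\zeta$ is the wedge product of the root vectors for $\Phi(\lambda)$, then
$w\mapsto c(\zeta\otimes w)$ is injective on $W_\lambda$.
\end{lemma}

\begin{proof}
Compare weights by their inner product with $\lambda$, which is strictly
dominant for $K$. In $\wedge^*\fp^+$ the maximum is attained only on
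$\C\zeta$, and in $W_\lambda$ only on the line of a highest weight vector
$w_\Lambda$. Hence $\zeta\otimes w_\Lambda$ generates a copy of $V_\lambda$,
and by (F1) no other constituent of $\wedge^*\fp^+\otimes W_\lambda$ occurs
in $\pi_\lambda$. This proves the first claim, with
$c(\zeta\otimes w_\Lambda)\ne0$.

The positive root vectors of $\fk$ kill $\zeta$, so they preserve the kernel
of $w\mapsto c(\zeta\otimes w)$. If this kernel were non-zero, it would
contain $w_\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:elem}}
For $i<p$ and $j\le q$, condition \eqref{eq:C} gives
\begin{gather*}
 \Lambda_i-\Lambda'_i=x_i-x'_i-\tfrac12\ge0,\qquad
 \Lambda'_i-\Lambda_{i+1}=x'_i-x_{i+1}-\tfrac12\ge0,\\
 \Lambda'_{p+j}-\Lambda_{p+j}=\ell_j .
\end{gather*}
To pass to $\mu$ and $\mu'$ we add to both weights the vector
$\sum_{\alpha\in\Phi(\lambda)}\alpha$, whose first $p$ coordinates are
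non-increasing. So the same inequalities and equalities hold for $\mu$ and
$\mu'$. By Weyl's branching law, each of (i) and (ii) is equivalent to (iii).

Assume these conditions. Lemma~\ref{lem:Li} provides $T$. The transpose of
$\pr_W$ is an inclusion $W'_{\lambda'}\subset W_\lambda$, and the map on
cochains sends $c$ to the restriction of $T\circ c$ to
$\wedge^d\fp'^+\otimes W'_{\lambda'}$. Since $\Phi(\lambda)=\Phi(\lambda')$,
we have $\zeta\in\wedge^d\fp'^+$.

Let $w'$ be a highest weight vector of $W'_{\lambda'}$. By
Lemma~\ref{lem:cocycle}, $c(\zeta\otimes w')$ is a non-zero $K'$-highest
weight vector of weight $\mu'$ in $V_\lambda$. It lies in $V'_{\lambda'}$, so
$Tc(\zeta\otimes w')\ne0$ by Lemma~\ref{lem:Li}. Both complexes are
one-dimensional by Lemma~\ref{lem:cocycle}, so the map between them is an
isomorphism. \qed

\part{Translation and Coherent Cohomology}\label{part:2}

\section{Translating Symmetry Breaking Operators}\label{sec:trans}

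This section proves the main theorem and applies it to coherent pairs. In
Sections~\ref{sub:statement}--\ref{sub:proof} only the Lie algebras
$\fg=\gl_{n+1}$ and $\fg'=\gl_n$ matter. There we number the basis of
$F^+=\C^{n+1}$ as $f_0,\dots,f_n$, with $\fg'$ acting on $f_1,\dots,f_n$, and
we use the same letters for the dual basis of $F^-$.

\subsection{The Non-Vanishing Theorem}\label{sub:statement}
Infinitesimal characters are normalized so that highest weight $\lambda-\rho$
corresponds to $\lambda$. We write $|\lambda|^2=\sum\lambda_j^2$.

\begin{setting}\label{set}
Let $\pi$ be a $\fg$-module with infinitesimal character
$\lambda=(\lambda_0,\dots,\lambda_n)$, let $\pi'$ be a $\fg'$-module with
infinitesimal character $\lambda'=(\lambda'_1,\dots,\lambda'_n)$, and let
$T\colon\pi\to\pi'$ be a $\fg'$-homomorphism. For $\eps=\pm1$, let
$\pr_0\colon F^\eps\to\C$ be the coefficient of $f_0$. With
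$c_G=\sum_{j,k}E_{jk}E_{kj}$ acting diagonally on $\pi\otimes F^\eps$, put
\[
 \pr_{i,\eps}=\prod_{j\ne i}\bigl(c_G-|\lambda+\eps e_j|^2+|\rho|^2\bigr)
 \qquad(0\le i\le n).
\]
\end{setting}

\begin{theorem}[Translation of Symmetry Breaking]\label{thm:main}
In Setting~\ref{set}, for every $u\in\pi$ the vector
$\pr_{i,\eps}(u\otimes f_0)$ lies in
$P_{\lambda+\eps e_i}(\pi\otimes F^\eps)$, and
\begin{equation}\label{eq:main}
 (T\otimes\pr_0)\,\pr_{i,\eps}(u\otimes f_0)
 =(2\eps)^n\prod_{j=1}^n\bigl(\lambda_i-\lambda'_j+\tfrac\eps2\bigr)\,Tu .
\end{equation}
In particular, if $T\ne0$ and
$\lambda_i+\frac\eps2\notin\{\lambda'_1,\dots,\lambda'_n\}$, then
$T\otimes\pr_0$ is non-zero on $P_{\lambda+\eps e_i}(\pi\otimes F^\eps)$.
\end{theorem}

The one result quoted in the proof is Kostant's theorem \cite{Kos},
\cite[Theorem 7.133]{KV}: if $\pi$ has infinitesimal character $\lambda$ and
$F$ is a finite-dimensional representation, then $\pi\otimes F$ is the sum of
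the $P_{\lambda+\nu}(\pi\otimes F)$ over the weights $\nu$ of $F$.

\subsection{Cramer's Rule for the Capelli Determinant}
The following lemma is classical; we include its proof, which follows the
method of \cite{NUW,U08}.

\begin{lemma}\label{lem:cramer}
There are $D(z),C_0(z),\dots,C_n(z)\in U(\fg)[z]$ such that
\begin{equation}\label{eq:cramer}
 \sum_{k=0}^n\bigl((z-\tfrac n2)\delta_{jk}-E_{kj}\bigr)C_k(z)
 =\delta_{j0}D(z)\qquad(0\le j\le n).
\end{equation}
Moreover, $D(z)$ is central and acts on $\pi$ by $\prod_{j=0}^n(z-\lambda_j)$,
while $C_0(z)$ lies in the center of $U(\fg')[z]$ and acts on $\pi'$ by
$\prod_{j=1}^n(z+\frac12-\lambda'_j)$.
\end{lemma}

\begin{proof}
Adjoin to $U(\fg)[z]$ anticommuting variables $\xi_0,\dots,\xi_n$ that
commute with it, and put
\[
 \eta_j=\sum_k\xi_kE_{kj},\qquad\omega_j(z)=z\xi_j-\eta_j .
\]
The commutation relations of $\fg$ give
\[
 \eta_i\eta_j+\eta_j\eta_i=\sum_{k,l}\xi_k\xi_l\,[E_{ki},E_{lj}]
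 =-\xi_i\eta_j-\xi_j\eta_i ,
\]
which says that $\omega_i(z)\omega_j(z+1)=-\omega_j(z)\omega_i(z+1)$. Hence
\begin{equation}\label{eq:alt}
 \omega_{j_0}(z-\tfrac n2)\,\omega_{j_1}(z-\tfrac n2+1)\cdots
 \omega_{j_n}(z+\tfrac n2)\quad\text{is alternating in }j_0,\dots,j_n .
\end{equation}
Set $\Theta=\omega_1(z-\frac n2+1)\cdots\omega_n(z+\frac n2)$, and define $D$
and $C_k$ by
\[
 \omega_0(z-\tfrac n2)\,\Theta=\xi_0\cdots\xi_n\,D(z),\qquad
 \xi_k\,\Theta=\xi_0\cdots\xi_n\,C_k(z).
\]
By \eqref{eq:alt}, $\omega_j(z-\frac n2)\Theta=0$ for $j\ne0$. This proves
\eqref{eq:cramer}.

Let $g\in GL_{n+1}(\C)$ act on $U(\fg)$ by conjugation, and on the $\xi_k$ as
on the basis of $F^-$. Then the $\omega_j$ transform like the $\xi_j$. By
\eqref{eq:alt}, $g$ multiplies $\omega_0(z-\frac n2)\Theta$ by $\det g^{-1}$,
as it does $\xi_0\cdots\xi_n$. So $D(z)$ is central.

To find its eigenvalue, apply the factors $\omega_j(z-\rho_j)$, where
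$\rho_j=\frac n2-j$, from right to left to a highest weight vector of weight
$\lambda-\rho$. In the $j$-th factor the terms with $k<j$ kill the vector,
and those with $k>j$ repeat a variable $\xi_k$. What remains is
$\xi_j(z-\lambda_j)$.

Finally, multiplying $\Theta$ by $\xi_0$ removes all terms that contain
$\xi_0$. So $C_0(z)$ is the element $D$ formed for $\fg'$, evaluated at
$z+\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
Let $\eps=1$, and put $X=\frac n2+\sum_{j,k}E_{kj}\otimes E_{jk}$ on
$\pi\otimes F^+$. Since $c_G$ acts on $\pi$ by $|\lambda|^2-|\rho|^2$ and on
$F^+$ by $n+1$, the Leibniz rule gives
\begin{equation}\label{eq:cas}
 c_G-|\lambda+e_j|^2+|\rho|^2=2(X-\lambda_j).
\end{equation}
For $u\in\pi$ put $v(z)=\sum_kC_k(z)u\otimes f_k$ and
$\chi(z)=\prod_j(z-\lambda_j)$. Then \eqref{eq:cramer} reads
\begin{equation}\label{eq:eig}
 (z-X)\,v(z)=\chi(z)\,u\otimes f_0 .
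\end{equation}
Thus $Xv(\lambda_i)=\lambda_iv(\lambda_i)$. By \eqref{eq:cas}, the only
eigenvalue of $X$ on $P_{\lambda+e_j}$ is $\lambda_j$, and
$P_{\lambda+e_j}=P_{\lambda+e_i}$ when $\lambda_j=\lambda_i$. Kostant's
theorem therefore gives $v(\lambda_i)\in P_{\lambda+e_i}(\pi\otimes F^+)$.
As $T$ commutes with $C_0(z)\in U(\fg')[z]$, we have
\[
 (T\otimes\pr_0)\,v(\lambda_i)=C_0(\lambda_i)\,Tu
 =\prod_{j=1}^n\bigl(\lambda_i-\lambda'_j+\tfrac12\bigr)\,Tu .
\]
This already proves the non-vanishing statement.

It remains to identify $v(\lambda_i)$. Let $R(z)$ be
$(\chi(z)-\chi(X))/(z-X)$, a polynomial in $z$ and $X$. By \eqref{eq:eig},
\[
 (z-X)\bigl(v(z)-R(z)(u\otimes f_0)\bigr)=\chi(X)(u\otimes f_0).
\]
The right side is constant in $z$, and multiplication by $z-X$ raises the
degree of any non-zero polynomial. Hence $v(z)=R(z)(u\otimes f_0)$. By
\eqref{eq:cas}, $R(\lambda_i)=\prod_{j\ne i}(X-\lambda_j)=2^{-n}\pr_{i,+}$,
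and the case $\eps=1$ follows.

For $\eps=-1$, twist all modules by the automorphism $E_{jk}\mapsto-E_{kj}$.
It preserves $\fg'$ and $c_G$, turns $F^-$ into $F^+$, and changes the sign
of every infinitesimal character. Now apply the case $\eps=1$ to
$(-\lambda,-\lambda')$. \qed

\subsection{Chains of Translations}
We return to discrete series and to the indexing of
Section~\ref{sec:conv}, so that $\pr_0$ is now the coefficient of $f_p$.
Following \cite[Definition 5.20]{HKS}, we write
$(\pi_1,\pi')\to(\pi_2,\pi')$ if both pairs have multiplicity one and some
composite
\[
 \pi_2\hookrightarrow\pi_1\otimes F^\pm
 \xrightarrow{\ S\otimes\pr_0\ }\pi'
\]
of a $G$-embedding with the map given by a symmetry breaking operator $S$ is
non-zero.

\begin{theorem}[From Coherent to Elementary Pairs]\label{thm:chain}
Let $(\pi,\pi')=(\pi_\lambda,\pi'_{\lambda'})$ be a coherent pair, and put
$r=\ell_1+\dots+\ell_q$ and $\widetilde\lambda=(x;y+\ell)$. Then
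$(\pi_{\widetilde\lambda},\pi')$ is an elementary pair with the same
signature, and there is a chain
\[
 (\pi,\pi')=(\pi_0,\pi')\rightleftarrows(\pi_1,\pi')\rightleftarrows\dots
 \rightleftarrows(\pi_r,\pi')=(\pi_{\widetilde\lambda},\pi')
\]
whose right-pointing arrows use $F^+$ and whose left-pointing arrows use
$F^-$.
\end{theorem}

\begin{proof}
Pass from $\lambda$ to $\widetilde\lambda$ by raising the $y_j$ one unit at a
time, in any order, and let $\pi_k$ be the discrete series reached after $k$
steps. The intervals in \eqref{eq:C} only shrink, so neither the signature
nor the Weyl chamber changes. The midpoint of each step lies in the interior
of one of the intervals $[y_j,y'_j]$, so it is not an entry of $\lambda'$.

Let $S_0\colon\pi\to\pi'$ be a non-zero symmetry breaking operator, and let
$A_k\colon\pi_k\hookrightarrow\pi_{k-1}\otimes F^+$ be given by (F3). By
Theorem~\ref{thm:main} and induction on $k$,
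\begin{equation}\label{eq:Sk}
 S_k:=(S_{k-1}\otimes\pr_0)\circ A_k\ne0\qquad(1\le k\le r).
\end{equation}
All multiplicities are one by (F4). The reverse steps have the same
midpoints, so the case $\eps=-1$ of Theorem~\ref{thm:main} gives the reverse
arrows. The last pair satisfies condition (iii) of Theorem~\ref{thm:elem},
and so it is elementary.
\end{proof}

\section{$(\fP,K)$-Cohomology of Coherent Pairs}\label{sec:coh}

In this section the whole chain is replaced by a single tensor product, which
is then shown to induce isomorphisms in cohomology.

\subsection{The Statement for Chains of Any Length}
Keep the notation of Theorem~\ref{thm:chain}, and put
\[
 \sigma=\pi_{\widetilde\lambda},\qquad W=W_{\widetilde\lambda},\qquad
 W'=W'_{\lambda'},\qquad F=S^r(\C^{p+q}).
\]
Let $\pr_F\colon F\to\C$ be the coefficient of $f_p^r$; it spans
$\Hom_{G'}(F,\C)$. Let $\pr_W\colon W^\vee\to W'^\vee$ be a non-zero
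$K'$-map, which exists by Theorem~\ref{thm:elem}.

\begin{theorem}\label{thm:coh}
Let $(\pi,\pi')$ be a coherent pair and $S\colon\pi\to\pi'$ a non-zero
symmetry breaking operator.
\begin{enumerate}
\item There is a $G$-embedding $A\colon\sigma\to\pi\otimes F$ such that
$T:=(S\otimes\pr_F)\circ A$ is non-zero.
\item The $K$-type $W_\lambda^\vee$ occurs exactly once in
$F\otimes W^\vee$, and the projection
$\beta\colon F\otimes W^\vee\to W_\lambda^\vee$ is a map of $(\fP,K)$-modules.
\item All arrows in the following commutative diagram are isomorphisms, and
all four spaces are one-dimensional and concentrated in degree $d$.
\end{enumerate}
\[
\xymatrix@C=70pt{
H^*(\fP,K;\sigma\otimes W^\vee)\ar[d]_{A_*}\ar[rd]^{T\otimes\pr_W}&\\
H^*(\fP,K;\pi\otimes F\otimes W^\vee)
 \ar[r]_{S\otimes\pr_F\otimes\pr_W}\ar[d]_{\beta_*}
 &H^*(\fP',K';\pi'\otimes W'^\vee)\\
H^*(\fP,K;\pi\otimes W_\lambda^\vee)&
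}
\]
\end{theorem}

\begin{remark}
This proves \cite[Conjecture 6.3]{HKS}, and the case $r=1$ is
\cite[Theorem 6.13]{HKS}. In the notation used there, take $\sigma'=\pi'$ and
$F'=\C$, let $A'$ and $B'$ be identity maps, and let $B$ be the
$K$-equivariant section of $\beta$. The map $B$ need not commute with
$\fp^+$. The isomorphism $B_*$ is defined in \cite[Proposition 6.11]{HKS} by
filtering $F\otimes W^\vee$, and it equals $\beta_*^{-1}$. The set-up there
also calls for a non-zero $G$-map $\pi\otimes F\to\sigma$. For this one may
take the adjoint of $A$ with respect to the invariant Hermitian forms, formed
on $K$-finite vectors and extended by the Casselman--Wallach theorem.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:coh}}
(1) Take $S_0=S$ in \eqref{eq:Sk}. Composing the $A_k$ gives a $G$-map
$\sigma\to\pi\otimes(F^+)^{\otimes r}$ whose composite with
$S\otimes\pr_0^{\otimes r}$ is $S_r\ne0$. The functional $\pr_0^{\otimes r}$
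is the multiplication map $(F^+)^{\otimes r}\to F$ followed by $\pr_F$. Let
$A$ be the resulting map $\sigma\to\pi\otimes F$. Then $T=S_r\neq0$, and $A$
is injective because $\sigma$ is irreducible.

(2) The multiplicity in question equals that of $W$ in $F\otimes W_\lambda$,
and
\[
 F|_K=\bigoplus_{a+b=r}S^a(\C^p)\boxtimes S^b(\C^q).
\]
The center of $U(p)$ acts by the same character on $W$ and $W_\lambda$, so
only the term $a=0$ can contribute. By Pieri's rule it contributes exactly
once, provided that $\Lambda_{p+j}+\ell_j\le\Lambda_{p+j-1}$ for
$2\le j\le q$. This inequality says $y'_j\le y_{j-1}-\frac12$, which holds by
\eqref{eq:C}. Since $\fp^+$ raises $a$ by one, $\beta$ vanishes on
$\fp^+(F\otimes W^\vee)$. So $\beta$ is a map of $(\fP,K)$-modules.

(3) The kernel of $\beta$ has a $(\fP,K)$-stable filtration whose quotients
are irreducible $K$-modules other than $W_\lambda^\vee$. By (F2) and the long
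exact sequence, $H^*(\fP,K;\pi\otimes\ker\beta)=0$. Hence $\beta_*$ is an
isomorphism, and by (F2) its source is one-dimensional and concentrated in
degree $d$. The diagonal arrow is an isomorphism of one-dimensional spaces,
by Theorem~\ref{thm:elem} for the elementary pair $(\sigma,\pi')$. It factors
through the source of $\beta_*$, so both of its factors are isomorphisms.
\qed

\section{Two Examples}

We close with the smallest case of the eigenvector and with a chain of
length three.

\begin{example}[$\gl_2\downarrow\gl_1$]
For $n=1$ the vector in \eqref{eq:eig} is
\[
 v(z)=(z+\tfrac12-E_{11})u\otimes f_0+E_{01}u\otimes f_1 ,
\]
and $T\otimes\pr_0$ sends $v(\lambda_i)$ to
$(\lambda_i-\lambda'_1+\frac12)Tu$.
\end{example}

\begin{example}[$U(2,2)\downarrow U(1,2)$]
Consider the coherent pair of \cite[Example 5.23]{HKS}, with
$\lambda=(\frac{11}2,\frac12;\frac{13}2,\frac32)$ and $\lambda'=(5;8,4)$.
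Here $\ell=(1,2)$, $d=1$ and
$\widetilde\lambda=(\frac{11}2,\frac12;\frac{15}2,\frac72)$. The three steps
have midpoints $7$, $2$ and $3$, at which $(t-5)(t-8)(t-4)$ takes the
non-zero values $-6$, $-36$ and $-10$. Theorem~\ref{thm:coh} gives the
isomorphisms in degree one, with $F=S^3(\C^4)$.
\end{example}

\end{document}
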